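\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{crl}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Invariant characters of groups of PL-homeomorphisms]
{Invariant characters of groups of PL-homeomorphisms: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
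Gon\c{c}alves, Sankaran and Strebel proved that two classes of groups of
PL-homeomorphisms carry non-trivial characters fixed by all automorphisms.
They used a reconstruction theorem for the first class and the invariant
$\Sigma^1$ for the second. We give one short, self-contained argument that
covers both classes and needs neither tool. It also shows that the arithmetic
hypothesis imposed on the second class can be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%=======
\section{Introduction}
%=======

The starting point of this note is the article \cite{GSS17} by Gon\c{c}alves,
Sankaran and Strebel on twisted conjugacy in groups of piecewise linear
homeomorphisms.\footnote{Results of \cite{GSS17} are quoted with the numbers
they have in the arXiv version of November 2015.}
Given an automorphism $\alpha$ of a group $G$, the \emph{twisted conjugacy
class} of $x\in G$ is the set $\{g\,x\,\alpha(g)^{-1}\mid g\in G\}$. One says
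that $G$ has \emph{property $R_\infty$} if there are infinitely many such
classes for each $\alpha$.

A homomorphism $\psi\colon G\to\R^\times_{>0}$ that is \emph{fixed} by $\alpha$,
in the sense that $\psi\circ\alpha=\psi$, takes a single value on each class.
A non-trivial $\psi$ has infinite image, so one that is fixed by all of $\Aut G$
forces property $R_\infty$. Bleak, Fel'shtyn and Gon\c{c}alves \cite{BFG08}
treated Thompson's group $F$ in this way, and Gon\c{c}alves and Kochloukova
\cite{GK10} some of its relatives. The two main theorems of \cite{GSS17} supply
such homomorphisms for much larger classes of groups. Our aim is to prove both
theorems from first principles.

\subsection{The first main result}
Throughout, $I$ is one of the intervals $[0,b]$, $[0,\infty[$ or $\R$, and $J$
is its interior. We write $\PL_o(I)$ for the group of increasing, piecewise
linear homeomorphisms $g$ of $\R$ that have finitely many break points and whose
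support $\supp g=\{x\mid g(x)\neq x\}$ lies in $J$. The slopes of $g$ near the
left and the right end of $J$ are denoted by $\sigma_\ell(g)$ and $\sigma_r(g)$.

Let $P$ be a non-trivial subgroup of $\R^\times_{>0}$ and $A$ a non-zero
$\Z[P]$-submodule of $\R$, with $b\in A$ if $I=[0,b]$. The group $G(I;A,P)$ of
Bieri and Strebel \cite{BS16} consists of those elements of $\PL_o(I)$ that
have slopes in $P$, have break points in $A$, and map $A$ onto itself.

\begin{theorem}[{\cite[Theorem 1.4]{GSS17}}]
\label{thm:first}
The homomorphism $\psi=\sigma_\ell\cdot\sigma_r\colon G(I;A,P)\to P$ is
surjective and is fixed by every automorphism. In particular, $G(I;A,P)$ has
property $R_\infty$.
\end{theorem}

The versions given in \cite{GSS17} for subgroups of $G(I;A,P)$ come out of the
same proof; see section \ref{ssec:subgroups}.

\subsection{The second main result}
\label{ssec:second}
Put $\chi_\ell=\ln\circ\,\sigma_\ell$ and $\chi_r=\ln\circ\,\sigma_r$. Theorem
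1.7 of \cite{GSS17} provides a non-trivial invariant homomorphism for every
subgroup $G$ of $\PL_o([0,b])$ with these four properties:
\begin{enumerate}[(i)]
\item $G$ is \emph{irreducible}, that is, it fixes no point of $]0,b[$;
\item neither $\chi_\ell$ nor $\chi_r$ vanishes on $G$;
\item $G/(\ker\chi_\ell\cdot\ker\chi_r)$ is a torsion group;
\item for $B=\im\chi_\ell$ or for $B=\im\chi_r$, the only real numbers $s$ with
$sB=B$ are $\pm1$.
\end{enumerate}
We shall prove a stronger statement.

\begin{theorem}
\label{thm:second}
Let $G$ be an irreducible subgroup of $\PL_o([0,b])$ in which neither of the
subgroups $\ker\sigma_\ell$, $\ker\sigma_r$ contains the other. Then some
non-trivial homomorphism $\psi\colon G\to\R^\times_{>0}$ is fixed by every
automorphism of $G$, and so $G$ has property $R_\infty$.

One can take $\psi=\sigma_\ell\cdot\sigma_r$ unless $\im\sigma_\ell$ and
$\im\sigma_r$ are distinct infinite cyclic groups.
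\end{theorem}

The hypothesis on the kernels follows from (ii) and (iii). Indeed, if one kernel
contained the other, the quotient in (iii) would be isomorphic to $\im\chi_\ell$
or to $\im\chi_r$, and by (ii) these groups are non-trivial and torsion-free.
Condition (iv) is not needed at all.

\subsection{Approach used by Gon\c{c}alves, Sankaran and Strebel}
The proof of Theorem \ref{thm:first} in \cite{GSS17} rests on two theorems of
the memoir \cite{BS16}. By Theorem E16.4 there, each automorphism is conjugation
by a homeomorphism of $J$; by Theorem E17.1, this homeomorphism is piecewise
linear if $P$ is not cyclic. The proof of the second result rests on the
computation of $\Sigma^1(G)$ in \cite{BNS87,Str15}. That computation shows that
the rays through $\chi_\ell$ and $\chi_r$ are permuted by $\Aut G$, and (iv)
serves to exclude a rescaling of the rays. The later treatment of property
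$R_\infty$ by Lins de Araujo, Oliveira-Tosti and Santos Rego \cite{LOS21} also
relies on $\Sigma^1$.

Theorem E16.4 can be replaced by Rubin's theorem \cite{Rub89}, for which shorter
proofs are now available: see \cite{BEM22}, and \cite{HM21} for PL groups. Lodha
\cite{Lod18} applies Rubin's theorem to minimal actions satisfying a hypothesis
like ours on the kernels. These results do not by themselves control the slopes,
and the groups in Theorem \ref{thm:second} are not assumed to act minimally.

\subsection{Route taken here}
A conjugating homeomorphism is more than the problem requires: a \emph{monotone}
equivariant map $\varphi\colon J\to J$ is enough. In Section \ref{sec:map} we
write down such a map directly, using that a bounded interval can be moved so as
to produce two intervals that cross. In Section \ref{sec:slopes} we read off the
slopes from the growth of $\varphi$ at the ends of $J$; a possible rescaling is
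excluded by one differentiation at a break point. Sections \ref{sec:first} and
\ref{sec:second} check that the two classes of groups meet the hypotheses. No
result from the literature is used in the proofs.

Several ideas have earlier sources. Subgroups supported on half lines, and the
opposition between cross-free families of intervals and locally moving groups,
are central to the work of Brum, Matte Bon, Rivas and Triestino \cite{BMRT21}.
Proposition \ref{prp:map} is an elementary argument in the spirit of their
laminar/locally moving alternative. The functional equations of Section
\ref{sec:slopes}, and the passage from the first of them to a power function,
appear for homeomorphisms in the proofs of \cite[Propositions 3.2 and
4.5]{GSS17}, which in turn draw on \cite{BS16}. What we add is a direct
construction of $\varphi$ under hypotheses that fit both classes, and an
argument for the exponent $1$ that replaces both Theorem E17.1 and condition
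(iv).

%=======
\section{Preliminaries on automorphisms of admissible groups}
\label{sec:map}
%=======

In this section we single out two properties of a subgroup $G$ of $\PL_o(I)$ and
deduce from them that each automorphism gives rise to a monotone map.

\subsection{Admissible groups}
Let $\ell=\inf J$ and $r=\sup J$ be the \emph{ends} of $J$; they may be
infinite. On the points of $J$ near an end $e$, an element $g\in G$ agrees with
an affine map $\rho_e(g)$ of slope $\sigma_e(g)$. The map $\rho_e$ is a
homomorphism, and $\rho_e(g)$ fixes $e$ if $e$ is finite. So an element of the
derived group $G'$ is the identity near a finite end and a translation near an
infinite end. Call $g$ \emph{bounded} if it is the identity near both ends. All
elements of $G''$ are bounded, and so are all elements of $G'$ if $I$ is
compact.

\begin{definition}
A subgroup $G$ of $\PL_o(I)$ is \emph{admissible} if the following hold.
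\begin{enumerate}[({A}1)]
\item $G$ has a characteristic subgroup $C$ that consists of bounded elements
and fixes no point of $J$.
\item There is a compact interval $K\subset J$ such that, whenever $y\in J$ lies
to the left of $K$ and $z\in J$ to the right of $K$, each of $y$, $z$ is moved
by an element of $G$ that fixes the other.
\end{enumerate}
\end{definition}

If $G$ fixes no point of $J$, as is the case under (A1), then
\begin{equation}
\label{eq:cofinal}
\inf X=\ell\quad\text{and}\quad\sup X=r
\qquad\text{for every non-empty $G$-invariant set }X\subseteq J,
\end{equation}
because an infimum or supremum lying in $J$ would be a fixed point. Applying
this to the orbits of $\sup\supp c$ and $\inf\supp c$, for some $1\neq c\in C$,
one sees that $C$ has non-trivial elements supported as near to either end as
one likes.

\subsection{Construction of an equivariant map}

\begin{prp}
\label{prp:map}
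For every automorphism $\alpha$ of an admissible group $G$ there is a weakly
monotone map $\varphi\colon J\to J$ with
\begin{equation}
\label{eq:equivariant}
\varphi\circ g=\alpha(g)\circ\varphi\qquad\text{for all }g\in G.
\end{equation}
\end{prp}

\begin{proof}
For $x\in J$, consider the subgroup and the open set
\[
C_x=\{c\in C\mid\supp c\subseteq\;]\ell,x[\;\},
\qquad
U_x=\bigcup_{c\in C_x}\supp\alpha(c).
\]
The sets $U_x$ increase with $x$, and by (A1) their union is $J$. Since
$gC_xg^{-1}=C_{g(x)}$, we have
\begin{equation}
\label{eq:U}
\alpha(g)(U_x)=U_{g(x)}.
\end{equation}

\emph{No $U_x$ is all of $J$.} Take $1\neq d\in C$ supported to the right of
$x$. Then $\alpha(d)$ commutes with $\alpha(C_x)$, so $\alpha(C_x)$ preserves
$\supp\alpha(d)$ and fixes its supremum. This supremum lies in $J$, as
$\alpha(d)$ is non-trivial and bounded.

\emph{Some $U_x$ contains all points near one end.} Let $\mathcal W$ be the
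family of all connected components of all the sets $U_x$. It is $G$-invariant by
\eqref{eq:U}, and any two of its members are disjoint or nested, since the $U_x$
form a chain. By compactness, $K$ lies in a component $W=\;]y,z[$ of some
$U_{x_0}$. Suppose that both $y$ and $z$ are in $J$. By (A2), after passing to
inverses if need be, there are $g,h\in G$ with
\[
g(y)=y,\quad g(z)>z\qquad\text{and}\qquad h(y)<y,\quad h(z)=z.
\]
Then $g(W)=\;]y,g(z)[$ and $h(W)=\;]h(y),z[$ are members of $\mathcal W$ that
are neither disjoint nor nested. This contradiction shows that $y=\ell$ or
$z=r$.

Assume $y=\ell$. By \eqref{eq:U}, each set $U_{g(x_0)}$ contains all points near
$\ell$. So does every $U_x$, because \eqref{eq:cofinal} provides $g$ with
$g(x_0)\leq x$. The non-empty, relatively closed set $J\smallsetminus U_x$ has
therefore a least element, and we put
\[
\varphi(x)=\min\,(J\smallsetminus U_x).
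\]
This map is non-decreasing, and \eqref{eq:U} gives \eqref{eq:equivariant}. If
$z=r$, the same reasoning applies to the non-increasing map
$\varphi(x)=\max\,(J\smallsetminus U_x)$.
\end{proof}

The set $\varphi(J)$ is $G$-invariant. So, by \eqref{eq:cofinal}, $\varphi(x)$
tends to an end $e'$ as $x$ tends to an end $e$. The assignment $e\mapsto e'$
fixes both ends if $\varphi$ is non-decreasing and interchanges them otherwise.

%=======
\section{Slopes at the ends}
\label{sec:slopes}
%=======

Let $G$, $\alpha$ and $\varphi$ be as in Proposition \ref{prp:map}. Our goal is
to compare $\sigma_{e'}\circ\alpha$ with $\sigma_e$.

We use the coordinate $t=|x-e|$ near a finite end $e$, and $t=|x|$ near an
infinite one. An element $g$ then has the form $t\mapsto\sigma_e(g)\,t$ for
small $t$ in the first case, and $t\mapsto\sigma_e(g)\,t+\text{const}$ for large
$t$ in the second. We write $f$ for the map $\varphi$ expressed in the
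coordinates at $e$ and at $e'$.

\subsection{Finite ends}

\begin{prp}
\label{prp:finite}
Suppose $e$ and $e'$ are finite. Then $\sigma_{e'}\circ\alpha=\sigma_e^{\,s}$
for some real $s>0$. Moreover, $\sigma_{e'}\circ\alpha=\sigma_e$ unless
$\im\sigma_e$ and $\im\sigma_{e'}$ are distinct infinite cyclic groups.
\end{prp}

\begin{proof}
The function $f$ is positive and non-decreasing, and $f(t)\to0$ as $t\to0$.
Given $g\in G$, put $p=\sigma_e(g)$ and $p'=\sigma_{e'}(\alpha(g))$. Relation
\eqref{eq:equivariant} says that
\begin{equation}
\label{eq:scaling}
f(pt)=p'f(t)\qquad\text{for all sufficiently small }t>0.
\end{equation}
If $p=1$ then $p'=1$, so we may assume that $\sigma_e$ is non-trivial. If $p<1$
and \eqref{eq:scaling} holds on $]0,\delta]$, then
$f(p^n\delta)=(p')^nf(\delta)$ for all $n\geq0$. Hence $p'<1$ and, $f$ being
monotone,
\[
\lim_{t\to0}\frac{\ln f(t)}{\ln t}=\frac{\ln p'}{\ln p}.
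\]
The left-hand side does not involve $g$; call it $s$. Then $s>0$ and $p'=p^s$
whenever $p<1$. Passing to inverses, we get
$\sigma_{e'}\circ\alpha=\sigma_e^{\,s}$. In particular,
$\im\sigma_{e'}=\{p^s\mid p\in\im\sigma_e\}$. If $\im\sigma_e$ is infinite
cyclic then so is $\im\sigma_{e'}$, and the two groups coincide only for $s=1$.

It remains to prove that $s=1$ if $\im\sigma_e$ is not cyclic, and hence dense
in $\R^\times_{>0}$. Put $w(t)=f(t)/t^s$. By \eqref{eq:scaling}, each
$p\in\im\sigma_e$ satisfies $w(pt)=w(t)$ for small $t$. Fix $p_0<1$ in
$\im\sigma_e$ and $\delta>0$ with $w(p_0t)=w(t)$ on $]0,\delta]$. For any $p<1$
in $\im\sigma_e$ and large $n$,
\[
w(p\,\delta)=w(p\,p_0^n\,\delta)=w(p_0^n\,\delta)=w(\delta).
\]
So $f(t)=k\,t^s$, with $k=w(\delta)$, on a dense subset of $]0,\delta[$. By
monotonicity this formula holds on all of $]0,\delta[$.

Now choose $1\neq c\in C$ supported in $]0,\delta[$, in the coordinate $t$, and
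let $a>0$ be the infimum of its support. On a short interval to the right of $a$
we have $c(t)=a+q(t-a)$ with $q\neq1$. After shrinking the interval, $\alpha(c)$
is affine on its image under $f$, say with slope $q'$. There
\eqref{eq:equivariant} reads
\[
k\,c(t)^s=q'k\,t^s+\text{const},
\]
and differentiation yields $(c(t)/t)^{s-1}=q'/q$. But $c(t)/t=q+(1-q)a/t$ is not
constant. Therefore $s=1$.
\end{proof}

\subsection{Infinite ends}

\begin{prp}
\label{prp:infinite}
Suppose $e$ is infinite and $\rho_e(G)$ is not abelian. Then $e'$ is infinite
and $\sigma_{e'}\circ\alpha=\sigma_e$.
\end{prp}

\begin{proof}
Some $g_0\in G'$ has the form $t\mapsto t+a$ near $e$, with $a>0$. As
$\alpha(g_0)\in G'$, it has the form $t\mapsto t+a'$ near $e'$, where $a'=0$ if
$e'$ is finite. By \eqref{eq:equivariant},
\[
f(t+a)=f(t)+a'\qquad\text{for all sufficiently large }t.
\]
If $e'$ were finite, $f$ would be positive and eventually periodic and yet tend
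to $0$. So $e'$ is infinite, and $f$ is non-decreasing and tends to $\infty$. It
follows that $a'>0$ and that $f(t)/t\to k=a'/a$. Given $g\in G$, divide the
equation $f(g(t))=\alpha(g)(f(t))$ by $t$ and let $t\to\infty$. The result is
$k\,\sigma_e(g)=\sigma_{e'}(\alpha(g))\,k$.
\end{proof}

\subsection{The two cases combined}

\begin{crl}
\label{crl:summary}
Let $G$ be admissible, with $\rho_e(G)$ non-abelian for each infinite end $e$.
Then every automorphism $\alpha$ of $G$ either fixes both $\sigma_\ell$ and
$\sigma_r$ or interchanges them, and so fixes $\sigma_\ell\cdot\sigma_r$. The
only possible exception is that $I$ is compact, $\varphi$ interchanges the ends,
and $\im\sigma_\ell$, $\im\sigma_r$ are distinct infinite cyclic groups.
\end{crl}

\begin{proof}
By Proposition \ref{prp:infinite}, the permutation $e\mapsto e'$ takes infinite
ends to infinite ends, and hence finite ends to finite ends. The two
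propositions give $\sigma_{e'}\circ\alpha=\sigma_e$, unless $e$ and $e'$ are
finite and the two images are distinct infinite cyclic groups. In that case
$e'\neq e$.
\end{proof}

%=======
\section{Characters fixed by $\Aut G(I;A,P)$}
\label{sec:first}
%=======

We now verify the hypotheses of Corollary \ref{crl:summary} for the groups
$G(I;A,P)$.

\subsection{Locally moving groups}
As in \cite{BMRT21}, a subgroup of $\PL_o(I)$ is called \emph{locally moving}
if, for every open interval $U\subseteq J$ and every $y\in U$, one of its
elements is supported in $U$ and moves $y$. The first assertion below is well
known; see, for instance, \cite[Lemma 2.2]{HSZ26}.

\begin{lem}
\label{lem:moving}
If $G$ is locally moving, then $G'$ is locally moving and $G$ is admissible.
\end{lem}

\begin{proof}
Given $y\in U$, let $g\in G$ be supported in $U$ and move $y$. Choose an open
interval $V$ with $y\in V\subseteq U$ and $y\notin g(V)$, and then $h\in G$
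supported in $V$ and moving $y$. The commutator $h\circ(gh^{-1}g^{-1})$ is
supported in $U$ and sends $y$ to $h(y)\neq y$. So $G'$ is locally moving, and
hence so is $G''$. Thus (A1) holds with $C=G''$, while (A2) is clear for any
$K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:first}}
\label{ssec:proof-first}
Put $G=G(I;A,P)$. The group $A$ is dense in $\R$, since it is stable under $P$
and thus has arbitrarily small positive elements. For $p\in P\smallsetminus\{1\}$
and $a,d\in A$ with $d>0$, let $\beta$ be the PL-homeomorphism that has slope
$p$ on $[a,a+d]$, has slope $1/p$ on $[a+d,a+d+pd]$, and is the identity
elsewhere. Its support is $]a,a+d+pd[$, and $\beta\in G$ if this interval lies
in $J$. Every point of $J$ lies in arbitrarily short intervals of this kind. So
$G$ is locally moving, and hence admissible.

Suppose $I=[0,b]$, and take $d$ small. The pair
$(\sigma_\ell(\beta),\sigma_r(\beta))$ equals $(p,1)$ if $a=0$, and $(1,1/p)$ if
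$a+d+pd=b$. Therefore $\sigma_\ell$, $\sigma_r$ and $\psi$ all have image $P$.

Suppose $I$ is unbounded. For positive $a\in A$, let $h_a\in G$ be the identity
for $x\leq a$ and $x\mapsto a+p(x-a)$ for $x\geq a$. Then $\psi(h_a)=p$, so
$\psi$ is onto. For distinct values of $a$, the affine maps $\rho_r(h_a)$ have
distinct unique fixed points and do not commute. So $\rho_r(G)$ is not abelian.
If $I=\R$, conjugation by $x\mapsto-x$ shows that $\rho_\ell(G)$ is not abelian
either.

In each case Corollary \ref{crl:summary} applies, its exception does not occur,
and $\psi$ is fixed by $\Aut G$.\qed

%=======
\section{Characters fixed by $\Aut G$ for irreducible subgroups of
$\PL_o([0,b])$}
\label{sec:second}
%=======

This section contains the proof of Theorem \ref{thm:second}. Let $G$ be as in
that theorem, and choose
\[
u\in\ker\sigma_\ell\smallsetminus\ker\sigma_r,
\qquad
v\in\ker\sigma_r\smallsetminus\ker\sigma_\ell.
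\]

\subsection{Admissibility}
There is a compact interval $K\subset J$ such that $u$ fixes all points of $J$
to the left of $K$ and moves all those to the right of $K$, while $v$ does the
opposite. This gives (A2).

For (A1) take $C=G'$, whose elements are bounded. Given $y\in J$, use
\eqref{eq:cofinal} to find $g,h\in G$ with $g(y)$ to the left and $h(y)$ to the
right of $K$. Then $g^{-1}ug$ fixes $y$ and $h^{-1}uh$ moves it. So $y$ is moved
by the element $(h^{-1}uh)(g^{-1}ug)^{-1}$ of $G'$.

\subsection{Proof of Theorem \ref{thm:second}}
If $\im\sigma_\ell$ and $\im\sigma_r$ are not distinct infinite cyclic groups,
Corollary \ref{crl:summary} shows that $\psi=\sigma_\ell\cdot\sigma_r$ is fixed
by $\Aut G$.

Otherwise, for $e\in\{\ell,r\}$, let $\nu_e$ be the positive multiple of
$\chi_e$ whose image is $\Z$. For any automorphism $\alpha$, Proposition
\ref{prp:finite} shows that $\nu_{e'}\circ\alpha$ is a positive multiple of
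$\nu_e$. Both maps have image $\Z$, so they are equal. Hence
$\psi=\exp\circ\,(\nu_\ell+\nu_r)$ is fixed by $\Aut G$.

In both cases $\psi(u)\neq1$, and so $\psi$ is non-trivial.\qed

%=======
\section{Complements}
%=======

The results of this section are not needed for the main theorems. They relate
our argument to some further statements in \cite{GSS17}.

\subsection{Subgroups of $G(I;A,P)$}
\label{ssec:subgroups}
Let $B$ be the group of bounded elements of $G(I;A,P)$. The maps $\beta$ of
section \ref{ssec:proof-first} show that $B$ is locally moving. By Lemma
\ref{lem:moving}, every group $G$ with $B'\subseteq G\subseteq G(I;A,P)$ is then
locally moving and admissible. For such groups $\varphi$ is the usual
conjugating homeomorphism:

\begin{lem}
If $G$ is locally moving, the map $\varphi$ of Proposition \ref{prp:map} is a
homeomorphism.
\end{lem}

\begin{proof}
The only non-empty, closed, $G$-invariant subset $X$ of $J$ is $J$ itself.
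Otherwise a component of $J\smallsetminus X$ has an end point $y\in X$. An
element that moves $y$ and is supported close to $y$, or its inverse, would then
carry $y$ into that component.

Taking for $X$ the closure of $\varphi(J)$, we see that the monotone map
$\varphi$ has dense image, so it is continuous and onto. Taking for $X$ the set
of points at which $\varphi$ is not locally constant, we see that $\varphi$ is
injective.
\end{proof}

For these groups $G$, Corollary \ref{crl:summary} contains Theorems 3.8, 4.4 and
5.5 of \cite{GSS17}:
\begin{enumerate}[a)]
\item Let $I=[0,b]$. Then $\sigma_\ell\cdot\sigma_r$ is fixed by $\Aut G$,
except possibly when the two images are distinct infinite cyclic groups and some
automorphism is induced by a decreasing homeomorphism. In the exceptional case
no such homeomorphism has non-zero derivatives at both end points, as the chain
rule would make the two images equal.
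\item Let $I=[0,\infty[$ and let $\rho_r(G)$ be non-abelian. Then
$\sigma_r$ is non-trivial, and it is fixed by $\Aut G$, since $r'=r$ by
Proposition \ref{prp:infinite}.
\item Let $I=\R$ and let $\rho_\ell(G)$, $\rho_r(G)$ be non-abelian. Then
$\sigma_\ell\cdot\sigma_r$ is fixed by $\Aut G$.
\end{enumerate}

\subsection{Eigenlines}
Section 7.3 of \cite{GSS17} leaves open whether an automorphism of a group
satisfying (i)--(iii) can multiply $\chi_r$ by a factor other than $1$. It
cannot.

\begin{crl}
Let $G$ be as in Theorem \ref{thm:second}, let $\alpha\in\Aut G$ and let $e$ be
an end. If $\chi_e\circ\alpha=s\cdot\chi_e$ for a real number $s$, then $s=1$.
\end{crl}

\begin{proof}
If $\varphi$ interchanged the ends, $\chi_e\circ\alpha$ would be a positive
multiple of $\chi_{e'}$ by Proposition \ref{prp:finite}, and $\chi_\ell$ and
$\chi_r$ would have the same kernel. So $e'=e$, and the same proposition gives
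$\chi_e\circ\alpha=\chi_e$.
\end{proof}

\begin{example}
Let $G\subset\PL_o([0,1])$ be generated by two elements with support
$]0,\frac34[$ and slopes $\exp1$, $\exp\sqrt2$ at $0$, together with two
elements with support $]\frac14,1[$ and the same two slopes at $1$. Both
$\chi_\ell$ and $\chi_r$ have image $\Z[\sqrt2\,]$, which is mapped onto itself
by multiplication by $1+\sqrt2$. So condition (iv) of section \ref{ssec:second}
fails. Nevertheless, $\sigma_\ell\cdot\sigma_r$ is fixed by $\Aut G$, by Theorem
\ref{thm:second}.
\end{example}

\end{document}
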